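\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[4D ancient solutions with WPIC]{A short proof of the Cao--Xie theorem on
four-dimensional ancient solutions with nonnegative isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Xie proved that a 4-dimensional complete ancient Ricci flow with
nonnegative isotropic curvature has 2-nonnegative Ricci curvature and satisfies
$|Rm|\le R$, and that its Ricci curvature is 2-positive if its isotropic
curvature is positive. We give a short, self-contained proof. The only curvature
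evolution equation it needs is that of the Ricci tensor, and the only maximum
principle is the derivative test at a minimum point. In a separate argument, we
improve the bound to the optimal one, $|Rm|\le R/2$.
\end{abstract}

\maketitle

\section{Introduction}

A solution $(M^n,g(t))$ of the Ricci flow $\pa_t g=-2Rc$ is a \emph{complete
ancient solution} if it is defined for $-\infty<t\le 0$ and each $g(t)$ is
complete. No curvature bound is assumed. Such solutions include the flows
generated by complete gradient shrinking and steady Ricci solitons. Following
Micallef and Moore \cite{MM}, a metric has \emph{nonnegative isotropic curvature}
(WPIC) if
\begin{equation}\label{eq:WPIC}
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\ge 0
\end{equation}
in every orthonormal four-frame, and \emph{positive isotropic curvature} (PIC)
if the inequality is always strict.

Ancient solutions tend to have more positive curvature than one assumes.
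B.-L. Chen \cite{Chen} proved that a complete one has scalar curvature $R\ge0$,
and has $Rm\ge 0$ if $n=3$. For $n\ge5$, Li and Ni \cite{LN} showed that WPIC
forces the Ricci tensor to be \emph{2-nonnegative}, meaning that the sum of its
two smallest eigenvalues is nonnegative. For $n=4$, Cho and Li \cite{CL} obtained
$Rm\ge0$ under the stronger hypothesis of uniformly PIC; see Brendle and Tsiamis
\cite{BT} for recent results under that hypothesis in all dimensions.

The purpose of this note is to simplify the proof of the following theorem.

\begin{thm}\textup{\bf (Cao--Xie \cite[Theorem 1.1]{CX})}\label{thm:main}
On a 4-dimensional complete ancient solution with WPIC, the Ricci curvature is
2-nonnegative and
\[ |Rm|\le R. \]
If the solution has PIC, then the Ricci curvature is 2-positive.
\end{thm}

\begin{rmk}
As in \cite{CX}, $Rm$ is regarded as an operator on 2-forms, so that
$|Rm|^2=\sum_{i<j,\,k<l}R_{ijkl}^2$. Proposition \ref{prop:sharp} below shows
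that the bound also holds for the full tensor norm, which is twice as large.
\end{rmk}

The proof in \cite{CX} uses Hamilton's evolution system \cite{Ha86} for the
blocks $A,B,C$ of the curvature operator. It expresses 2-nonnegativity through
the largest singular value of $B$, uses a differential inequality for that
singular value, and quotes Chen's localized maximum principle. For the bound on
$|Rm|$ it then quotes a second pinching theorem, $A,C\ge0$, from \cite{CX0}.
The PIC case is treated with the strict form of that theorem and a strong maximum
principle argument.

Our proof dispenses with the block system, the singular value inequality, both
forms of the second pinching theorem, and the strong maximum principle. It has
three steps.

\begin{itemize}
\item[(i)] Let $\Lambda_1\le\dots\le\Lambda_4$ be the eigenvalues of $Rc$, let
$u=\Lambda_1+\Lambda_2$, and let $P$ be the sum of the four sectional curvatures
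in \eqref{eq:WPIC}, taken in an eigenframe. The evolution equation of $Rc$ gives
directly
\[ (\pa_t-\Delta)u\ \ge\ u^2+P(R-2u)+(\Lambda_4-\Lambda_3)^2. \]
The first term excludes negative values of $u$. Under PIC, the second excludes
zeros.
\item[(ii)] Chen's principle, that $(\pa_t-\Delta)u\ge u^2$ implies $u\ge0$,
follows by looking at one minimum point of $(1+\ep t-\delta d^2)^2u$, where $d$ is
the distance from a point.
\item[(iii)] The bound $|Rm|\le R$ is linear algebra. It holds for every
4-dimensional curvature tensor with WPIC and 2-nonnegative Ricci curvature.
\end{itemize}

\begin{rmk}
Computing with $\Lambda_1+\Lambda_2$ from the equation for $Rc$ is the method of
Li and Ni \cite{LN} for $n\ge5$; see also Brendle \cite{Br}, Naff \cite{Naff} and
\cite[Section 3.1]{CL}. As noted in \cite{CX}, the algebraic inequality used by
Li and Ni requires $n\ge5$. What we add in (i) is that for $n=4$ the term in
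question is a square. The statement in (ii) is due to Chen \cite{Chen}, in the
formulation of \cite[Corollary 2.4]{CL}. Those proofs construct a spatial cutoff
and integrate a differential inequality for the spatial minimum. We instead use a
polynomial weight of the kind familiar from Osserman \cite{Os} and Cheng--Yau
\cite{CY}, with time included in it. The distance estimate that we need is
Perelman's \cite[Lemma 8.3(a)]{Pe}, which we prove with energy in place of length.
\end{rmk}

Section 2 contains (iii) and (ii). Section 3 contains (i) and completes the proof
of Theorem \ref{thm:main}. Section 4, which is not needed for that proof,
determines the best constant in the curvature bound.

\section{Preliminaries}

\subsection{Nonnegative isotropic curvature}
For an orthonormal frame $\{e_1,\dots,e_4\}$ at a point of $(M^4,g)$, write
$K_{ij}=R_{ijij}$ for the sectional curvatures, and put
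\[ P=K_{13}+K_{14}+K_{23}+K_{24},\qquad\text{so that}\qquad
\tfrac12R=K_{12}+K_{34}+P. \]
Applying \eqref{eq:WPIC} with $e_4$ and with $-e_4$, we see that WPIC gives
\begin{equation}\label{eq:P}
P\ge 2|R_{1234}|\ge0,
\end{equation}
and that PIC gives $P>0$. The values of $P$ for the three ways of dividing the
frame into two pairs add up to $R$. Hence $R\ge0$ under WPIC, and $R>0$ under PIC.

\subsection{Curvature decomposition in dimension four}
Orient the tangent space at a point, and give $\wedge^2$ the inner product in
which the $e_i\wedge e_j$, $i<j$, are orthonormal. The Hodge star splits
$\wedge^2$ into 3-dimensional eigenspaces $\wedge^+\oplus\wedge^-$, and we write
\[ Rm=\begin{pmatrix}A&B\\ B^t&C\end{pmatrix},\qquad
|Rm|^2=|A|^2+2|B|^2+|C|^2 . \]
By the first Bianchi identity, $\tr A=\tr C=R/4$.

\begin{lem}\label{lem:norm}
If $(M^4,g)$ has WPIC and 2-nonnegative Ricci curvature, then $A$, $B$, $C$ have
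operator norm at most $R/4$. Consequently $|Rm|^2\le\frac34R^2$.
\end{lem}

\begin{proof}
Let $\omega^\pm\in\wedge^\pm$ be unit vectors. The unit 2-form
$\sigma=(\omega^++\omega^-)/\sqrt2$ satisfies $\sigma\wedge\sigma=0$, so
$\sigma=e_1\wedge e_2$ in some positively oriented orthonormal frame. Then
$\omega^\pm=(e_1\wedge e_2\pm e_3\wedge e_4)/\sqrt2$. Using \eqref{eq:P} and
$R_{33}+R_{44}=2K_{34}+P$, we get
\begin{align*}
Rm(\omega^\pm,\omega^\pm)&=\tfrac12(K_{12}+K_{34})\pm R_{1234}
 =\tfrac14R-\tfrac12(P\mp2R_{1234})\le\tfrac14R,\\
Rm(\omega^+,\omega^-)&=\tfrac12(K_{12}-K_{34})
 =\tfrac14R-\tfrac12(R_{33}+R_{44})\le\tfrac14R.
\end{align*}
The second line is the bound for $B$. By the first, the three eigenvalues of $A$
are at most $R/4$. Their sum is $R/4$, so each is also at least $-R/4$. The same
holds for $C$. Thus each of the four blocks contributes at most $3(R/4)^2$ to
$|Rm|^2$.
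\end{proof}

\subsection{Two facts about ancient Ricci flows}
Let $(M^n,g(t))$ be a complete ancient solution, with $M$ connected, and write
$\Box=\pa_t-\Delta$. We shall use the derivative test:
\begin{equation}\label{eq:test}
\Box F\le0\ \text{ at a local minimum of a smooth function $F$ on }
M\times(-\infty,0].
\end{equation}
This includes minima at $t=0$, where $\pa_tF\le0$. An \emph{upper barrier} for a
function $u$ at $(x_0,t_0)$ is a smooth function $\tilde u\ge u$, defined near
that point in $M\times(-\infty,0]$, with $\tilde u(x_0,t_0)=u(x_0,t_0)$.

Fix $p\in M$ and let $d(x,t)=d_{g(t)}(p,x)$. A closed $g(t_0)$-ball of radius $2L$
about $p$ is compact, so $g(t)\to g(t_0)$ uniformly on it as $t\to t_0$. In
particular, it contains the closed $g(t)$-ball of radius $L$ for $t$ near $t_0$.
It follows that $d$ is continuous and that the sets $\{d\le L,\ -T\le t\le0\}$ are
compact.

\begin{lem}\textup{\bf (cf. Perelman \cite{Pe})}\label{lem:dist}
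For each $T>0$ there is $N>0$ such that, at every point of $M\times[-T,0]$, the
function $d^2$ has an upper barrier $E$ which satisfies, at that point,
\[ |\na E|=2d,\qquad \Box E\ge-N(1+d). \]
\end{lem}

\begin{proof}
Choose $\kappa\ge0$ with $Rc\le\kappa g$ on $\{d\le1,\ -T\le t\le0\}$. Let
$(x_0,t_0)$ be the given point and $\ell=d(x_0,t_0)\ge0$. Geodesics, parallel
transport and exponential maps will refer to $g(t_0)$. Let $\gamma:[0,1]\to M$ be
a minimizing geodesic from $p$ to $x_0$, and put $\eta(s)=\min\{(1+\ell)s,1\}$.
For small $v\in T_{x_0}M$, with parallel extension $V$ along $\gamma$, define
\[ \gamma_v(s)=\exp_{\gamma(s)}\big(\eta(s)V(s)\big),\qquad
E(\exp_{x_0}v,t)=\int_0^1|\gamma_v'|^2_{g(t)}\,ds. \]
The curve $\gamma_v$ joins $p$ to $\exp_{x_0}v$, so $E$ is an upper barrier for
$d^2$. At $(x_0,t_0)$, the flow equation and the first and second variation
formulas give $\na E=2\gamma'(1)$ and
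\[ \pa_tE=-2\int_0^1Rc(\gamma',\gamma')\,ds,\qquad
\Delta E=2\int_0^1\big(n(\eta')^2-\eta^2Rc(\gamma',\gamma')\big)\,ds. \]
Hence $|\na E|=2\ell$ and
\[ \Box E=-2n(1+\ell)-2\int_0^{1/(1+\ell)}(1-\eta^2)\,Rc(\gamma',\gamma')\,ds. \]
In the last integral $\gamma(s)$ stays within distance $1$ of $p$, so the integral
is at most $\kappa\ell^2/(1+\ell)\le\kappa(1+\ell)$. Take $N=2(n+\kappa)$.
\end{proof}

\begin{lem}\textup{\bf (Chen \cite{Chen}; see also \cite{CL})}\label{lem:chen}
Let $u$ be continuous on $M\times(-\infty,0]$. Suppose that at each point where
$u<0$ it has an upper barrier $\tilde u$ with $\Box\tilde u\ge u^2$ at that point.
Then $u\ge0$.
\end{lem}

\begin{proof}
Suppose $u$ is negative somewhere. After discarding later times and translating
$t$, we may assume that $u(p,0)<0$. For $\ep,\delta>0$, let
\[ \varphi=1+\ep t-\delta d^2, \]
and let $N$ be given by Lemma \ref{lem:dist} for $T=1/\ep$. On the compact set
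$\{\varphi\ge0\}$, the function $\varphi^2u$ attains a minimum $-m\le u(p,0)<0$ at
some $(x_0,t_0)$. At this point $0<\varphi\le1$, $t_0>-T$ and $\delta d^2\le1$.

Take the barriers $\tilde u$ and $E$ at $(x_0,t_0)$, and put
$\psi=1+\ep t-\delta E$. Nearby we have $0<\psi\le\varphi$, so
\[ \tilde u+m\psi^{-2}\ \ge\ u+m\varphi^{-2}\ \ge\ 0, \]
with equality at $(x_0,t_0)$. There, \eqref{eq:test} gives
\[ m^2\psi^{-4}=u^2\le\Box\tilde u\le-m\,\Box(\psi^{-2})
 =m\psi^{-4}\big(2\psi\,\Box\psi+6|\na\psi|^2\big). \]
By Lemma \ref{lem:dist} and $\delta d^2\le1$, we have
$\Box\psi\le\ep+N(\delta+\sqrt\delta)$ and $|\na\psi|^2\le4\delta$. Therefore
\[ 0<-u(p,0)\le m\le2\ep+2N(\delta+\sqrt\delta)+24\delta. \]
Since $N$ does not depend on $\delta$, letting $\delta\to0$ and then $\ep\to0$
gives a contradiction.
\end{proof}

\section{4D ancient solutions with WPIC}

Let $\Lambda_1\le\dots\le\Lambda_4$ be the eigenvalues of $Rc$, and let
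$u=\Lambda_1+\Lambda_2$. Then $u$ is continuous and $R-2u\ge0$.

\begin{lem}\label{lem:ricci}
On any 4-dimensional Ricci flow, $u$ has at each point an upper barrier
$\tilde u$ which satisfies, at that point,
\begin{equation}\label{eq:key}
\Box\tilde u=u^2+P(R-2u)+(\Lambda_4-\Lambda_3)^2.
\end{equation}
Here $P$ is computed in an orthonormal frame with $Rc(e_i)=\Lambda_ie_i$.
\end{lem}

\begin{proof}
Extend the frame from the given point $(x_0,t_0)$ by parallel transport along
radial $g(t_0)$-geodesics, and then in time by $\pa_te_i=Rc(e_i)$. It remains
orthonormal, so $\tilde u=Rc(e_1,e_1)+Rc(e_2,e_2)$ is an upper barrier for $u$.
Recall Hamilton's equation \cite{Ha82} for the Ricci tensor,
\[ (\Box Rc)_{ij}=2R_{ikjl}R_{kl}-2R_{ik}R_{kj}. \]
The motion of the frame cancels the last term, and $\na e_i=0$, $\Delta e_i=0$ at
$(x_0,t_0)$. Thus $\Box\big(Rc(e_i,e_i)\big)=2\sum_kK_{ik}\Lambda_k$ at that point.

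Put $P_j=K_{1j}+K_{2j}$ for $j=3,4$. Then $P_3+P_4=P$ and $2K_{12}=u-P$. Because
the dimension is four, $\Lambda_j=P_j+K_{34}$ for $j=3,4$, and so
$P_4-P_3=\Lambda_4-\Lambda_3$. Hence
\begin{align*}
\Box\tilde u&=2K_{12}\,u+2P_3\Lambda_3+2P_4\Lambda_4\\
&=(u-P)u+P(\Lambda_3+\Lambda_4)+(P_4-P_3)(\Lambda_4-\Lambda_3)\\
&=u^2+P(R-2u)+(\Lambda_4-\Lambda_3)^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Under WPIC we have $P\ge0$, so \eqref{eq:key} gives $\Box\tilde u\ge u^2$. By
Lemma \ref{lem:chen}, $u\ge0$; that is, $Rc$ is 2-nonnegative. Lemma
\ref{lem:norm} then gives $|Rm|\le R$.

Now assume PIC, and suppose that $u=0$ at some point. The barrier
$\tilde u\ge u\ge0$ has a local minimum there, while \eqref{eq:key} gives
$\Box\tilde u\ge PR>0$. This contradicts \eqref{eq:test}. Hence $u>0$ everywhere.
\end{proof}

\section{Further discussion: the optimal constant}

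The proof of Theorem \ref{thm:main} is complete. If one does bring in Hamilton's
block system, the constant can be made sharp. We have not found the following
statement in the literature. The ratio $|Rm|/R$ was studied on 4-dimensional
shrinking solitons by Ni and Wallach \cite{NW}. The device of improving the best
pinching constant of an ancient solution comes from \cite{BHS} and \cite{CL}.

\begin{prop}\label{prop:sharp}
A 4-dimensional complete ancient solution with WPIC satisfies $|Rm|\le R/2$, that
is, $\sum_{i,j,k,l}R_{ijkl}^2\le R^2$. Equality holds on the shrinking cylinder
$\mathbb S^2\times\R^2$.
\end{prop}

\begin{proof}
Passing to a double cover, we may assume that $M$ is oriented. Put $a=R/4$. In
frames evolving as above, Hamilton's equations \cite{Ha86} read
$\Box a=2(a^2+|B|^2)$ and $\Box Rm=2Q$, where $Q$ has the blocks
\[ A^2+2A^\sharp+BB^t,\qquad AB+BC+2B^\sharp,\qquad C^2+2C^\sharp+B^tB. \]
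Here $\sharp$ denotes the cofactor matrix, up to a sign in the case of $B$ that
will not matter. Let $A_i$ be the eigenvalues of $A$ and $B_i$ the singular values
of $B$, in increasing order. By Theorem \ref{thm:main} and Lemma \ref{lem:norm},
$A_3\le a$ and $B_3\le a$. In particular $A_1+A_2\ge0$, so $A_2A_3\ge0$. Extending
an eigenvector as in Lemma \ref{lem:ricci} gives an upper barrier for $A_1$ with
$\Box\tilde A_1\ge2(A_1^2+2A_2A_3)\ge A_1^2$. Lemma \ref{lem:chen} yields $A\ge0$,
and likewise $C\ge0$, as in \cite[Lemma 4.1]{CL}.

It follows that $|A|,|C|\le a$, that $\tr(ABB^t)\le aB_3^2$, and that
\[ a|A|^2-\tr A^3-6\det A=\sum_{\rm cyclic}A_1(A_2-A_3)^2\ge0, \]
with the corresponding inequalities for $C$. Also
$2|\det B|\le a(B_1^2+B_2^2)$. Therefore
\begin{align}
\langle Q,Rm\rangle&\le\tr A^3+6\det A+\tr C^3+6\det C\notag\\
&\qquad+3\tr(ABB^t)+3\tr(CB^tB)+12|\det B|\notag\\
&\le a\big(|A|^2+|C|^2+6|B|^2\big)=a\big(|Rm|^2+4|B|^2\big).\label{eq:cubic}
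\end{align}

Let $c$ be the least number in $[2,4]$ such that $|Rm|\le ca$ on
$M\times(-\infty,0]$, and suppose that $c>2$. Choose $k\in(2,c)$ so close to $c$
that $\theta=c-k$ satisfies $k-4/k-\theta\ge\theta^2/2$. Set $w=ka-|Rm|$. Where
$w<0$, the function $w$ is smooth, $w\ge-\theta a$, and
$2|B|^2\ge|Rm|^2-2a^2\ge2a^2$. Kato's inequality gives
$\Box|Rm|\le2\langle Q,Rm\rangle/|Rm|$ there, so by \eqref{eq:cubic},
\begin{align*}
\tfrac12\Box w&\ge k(a^2+|B|^2)-a|Rm|-\frac{4a|B|^2}{|Rm|}
 \ \ge\ aw+\Big(k-\frac4k\Big)|B|^2\\
&\ge\Big(k-\frac4k-\theta\Big)a^2\ \ge\ \tfrac12\theta^2a^2\ \ge\ \tfrac12w^2.
\end{align*}
By Lemma \ref{lem:chen}, $w\ge0$ everywhere, contrary to the choice of $c$. Hence
$c=2$. Finally, on $\mathbb S^2\times\R^2$ the only nonzero eigenvalue of $Rm$ is
$R/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} Brendle, S., \emph{Ricci flow with surgery on manifolds with positive
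isotropic curvature}, Ann. of Math. 190 (2019); arXiv:1711.05167.

\bibitem{BHS} Brendle, S., Huisken, G., Sinestrari, C., \emph{Ancient solutions to
the Ricci flow with pinched curvature}, Duke Math. J. 158 (2011).

\bibitem{BT} Brendle, S., Tsiamis, R., \emph{Ricci flow on manifolds with positive
isotropic curvature in all dimensions}, arXiv:2610.02325.

\bibitem{CX0} Cao, H.-D., Xie, J., \emph{Four-dimensional complete gradient
shrinking Ricci solitons with half positive isotropic curvature}, Math. Z. 305
(2023); arXiv:2211.09091.

\bibitem{CX} Cao, H.-D., Xie, J., \emph{Four-dimensional gradient Ricci solitons
with (half) nonnegative isotropic curvature}, arXiv:2403.19627.

\bibitem{Chen} Chen, B.-L., \emph{Strong uniqueness of the Ricci flow},
J. Differential Geom. 82 (2009); arXiv:0706.3081.

\bibitem{CY} Cheng, S.-Y., Yau, S.-T., \emph{Differential equations on Riemannian
manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

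\bibitem{CL} Cho, J. H., Li, Y., \emph{Ancient solutions to the Ricci flow with
isotropic curvature conditions}, Math. Ann. 387 (2023); arXiv:2005.11866.

\bibitem{Ha82} Hamilton, R. S., \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. 17 (1982).

\bibitem{Ha86} Hamilton, R. S., \emph{Four-manifolds with positive curvature
operator}, J. Differential Geom. 24 (1986).

\bibitem{LN} Li, X., Ni, L., \emph{K\"ahler-Ricci shrinkers and ancient solutions
with nonnegative orthogonal bisectional curvature}, J. Math. Pures Appl. 138
(2020); arXiv:1903.02615.

\bibitem{MM} Micallef, M., Moore, J. D., \emph{Minimal two-spheres and the topology
of manifolds with positive curvature on totally isotropic two-planes}, Ann. of
Math. 127 (1988).

\bibitem{Naff} Naff, K., \emph{Shrinking Ricci solitons with positive isotropic
curvature}, arXiv:1905.10305.

\bibitem{NW} Ni, L., Wallach, N., \emph{On four-dimensional gradient shrinking
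solitons}, Int. Math. Res. Not. (2008); arXiv:0710.3195.

\bibitem{Os} Osserman, R., \emph{On the inequality $\Delta u\ge f(u)$}, Pacific
J. Math. 7 (1957).

\bibitem{Pe} Perelman, G., \emph{The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

\end{thebibliography}

\end{document}
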